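\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrG}{{\mathscr G}}
\newcommand{\scrN}{{\mathscr N}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\scrV}{{\mathscr V}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Zeros of invariant forms and Gauss maps]{Zeros of invariant forms\\ and the semicontinuity of Gauss maps}
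\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gauss map, abelian variety, polar variety, Schottky problem.}

\begin{abstract}
We give a short proof of the theorem of Codogni and Kr\"amer that the degree of Gauss maps on abelian varieties can only drop under specialization, and of their criterion for a strict drop. The degree counts the zeros of an invariant one-form. This reduces the first result to the openness of \'etale morphisms, and for the second we find the additional zeros on a polar variety. We need no Lagrangian cycles, intersection theory or blowups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On an abelian variety all tangent spaces are translates of each other, so the tangent hyperplanes of a subvariety can be viewed as points of one projective space. The resulting Gauss map has been a tool in the study of theta divisors since the work of Andreotti~\cite{Andreotti}. Codogni and Kr\"amer~\cite{CK} have shown that its degree is lower semicontinuous in families and drops when a divisor acquires new singularities of general type, and from this they deduced a weak solution to the Schottky problem. We reprove these results by counting zeros of one-forms. The ground field $k$ is algebraically closed of characteristic zero, and points are $k$-points.

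\subsection{Gauss maps and zeros of forms}

Let $A$ be an abelian variety of dimension $g\geq 1$, and put $V=H^0(A,\Omega^1_A)$. By a {\em zero} of a form $\omega\in V$ on a reduced closed subscheme $X\subset A$ we mean a {\em smooth} point $x\in \Sm(X)$ such that $\omega$ vanishes on $T_xX$. The projective conormal bundle
\[
 N(X) \;=\; \{ (x,[\omega]) \in \Sm(X)\times \bbP V \mid \textnormal{$x$ is a zero of $\omega$ on $X$} \}
\]
is smooth of pure dimension $g-1$, and the {\em Gauss map} is its projection
\[
 \gamma_X: \quad N(X) \;\longrightarrow\; \bbP V.
\]
For divisors $N(X)=\Sm(X)$ and this is the classical Gauss map. Its degree is the number of zeros of a general form, so it vanishes if $\gamma_X$ is not dominant. By~\cite[prop.~2.2]{FK} it is the number denoted by $\deg(\Lambda_X)$ in~\cite{CK}. The main theorem of that paper, in its version for any codimension~\cite[th.~1.1 and 1.7]{CK}, is the following:

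\begin{thm} \label{thm:semicontinuous}
Let $X\subset A$ be a closed subscheme of an abelian scheme over a variety $S$, and suppose $X\to S$ is flat with reduced fibers. Then
\[
 S_d \;=\; \{ s\in S \mid \deg(\gamma_{X_s}) \leq d \}
\]
is Zariski closed in $S$ for every integer $d\geq 0$.
\end{thm}

It comes with a criterion for the degree to jump~\cite[th.~1.2 and cor.~5.3]{CK}:

\begin{thm} \label{thm:jump}
Suppose moreover that $X=D$ is a divisor. Let $0$ be a point on an irreducible curve $S'\subset S$, and let $Z$ be an irreducible component of $\Sing(D_0)$ that does not lie in the closure of $\bigcup_{s\in S'\setminus\{0\}} \Sing(D_s)$. Then
\[
 \deg(\gamma_{D_s}) \;\geq\; \deg(\gamma_{D_0}) + \deg(\gamma_Z)
\]
for all but finitely many $s\in S'$. If $Z$ is of general type, then $\deg(\gamma_Z)>0$.
\end{thm}

No ampleness is required. We ask for reduced fibers only because Gauss maps are defined for reduced schemes: In section~\ref{sec:nonreduced} we extend both theorems to all flat families, using the Gauss maps of the reduced fibers. The intersection cohomology results of~\cite[sect.~7]{CK} will not be discussed.

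\subsection{Application to the Schottky problem}

In the moduli space $\scrA_g$ of principally polarized abelian varieties, let $\scrG_d$ be the locus where the Gauss map of the theta divisor has degree at most $d$. In section~\ref{sec:schottky} we recover~\cite[cor.~1.3]{CK}, which had been conjectured in~\cite{CGS}:

\begin{cor} \label{cor:schottky}
Let $g\geq 2$. The loci $\scrG_d\subset \scrA_g$ are closed, and the closure of the locus of Jacobians, resp.~of hyperelliptic Jacobians, is an irreducible component of $\scrG_d$ for $d=\binom{2g-2}{g-1}$, resp.~$d=2^{g-1}$.
\end{cor}

\subsection{The proofs and their relation to earlier work}

The argument in~\cite{CK} shows by Segre classes that the degree is constructible, restricts to a curve, and then combines the specialization of Lagrangian cycles with the conservation of intersection numbers and the positivity of the degree of each limit component. For the jump criterion one such component is found in the blowup of the relative singular locus. Podelski~\cite{Podelski} has refined this method to compute multiplicities.

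\medskip

For theorem~\ref{thm:semicontinuous} none of this is needed. The degree exceeds $d$ iff {\em some} form has $d+1$ simple zeros, and this is an open condition on the fiber. The complete proof is in section~\ref{sec:semicontinuity}. The persistence of simple solutions is of course a classical principle; the closest use of it that we know is by Siersma and Tib\u{a}r~\cite[prop.~4.1]{ST} for the polar degree of projective hypersurfaces. For rational maps between projective spaces see also~\cite[th.~B]{CPU}.

\medskip

For theorem~\ref{thm:jump} we show that the zeros of a form on $Z$ persist as well. The point is that $Z$, though it has the wrong dimension to be a limit of the divisors $D_s$, is by Krull's theorem a component of the limit of their polar varieties. It then only remains to let zeros persist on a possibly multiple component of a fiber, which we do in lemma~\ref{lem:persistence} by a computation with one logarithmic derivative. That lemma is a form of the easiest case of Thom's condition $a_f$, see~\cite{Hironaka}, and the use of polar varieties to control limits of tangent spaces goes back to L\^e and Teissier~\cite{LT}. We use no results from these sources or from~\cite{CK}. The last sentence of theorem~\ref{thm:jump} is due to Weissauer~\cite{Weissauer}, and we include a proof.

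\section{Semicontinuity of the degree} \label{sec:semicontinuity}

We will use generic smoothness in the following form. Let $N\to P$ be a morphism of reduced schemes of finite type over $k$, with $P$ irreducible and $\dim N\leq \dim P$. Then over some dense open subset of $P$ it is a finite \'etale cover, possibly empty, whose number of sheets is the degree of the morphism. We can arrange that this cover misses any given nowhere dense closed subset of $N$.

\medskip

Let $f: A\to S$ be an abelian scheme and $X\subset A$ a closed subscheme which is flat over $S$. By flatness the open subset $\Sm(X/S)$ where $X\to S$ is smooth has the fibers $\Sm(X_s)$. Put $\scrV=f_*\Omega^1_{A/S}$. On $\Sm(X/S)$ the kernel of the surjection $f^*\scrV\to \Omega^1_{X/S}$ is a vector bundle. Let $N$ be the bundle of lines in this kernel and $P$ the bundle of lines in $\scrV$. Both are smooth over $S$ of relative dimension $g-1$, and the fibers of the natural $S$-morphism
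\[
 \gamma: \quad N \;\longrightarrow\; P
\]
are the Gauss maps $\gamma_{X_s}$ whenever $X_s$ is reduced.

\begin{proof}[Proof of theorem~\ref{thm:semicontinuous}]
Let $N'\subset N$ be the open subset where the relative differential of $\gamma$ is invertible. By the Jacobian criterion $N'\to P$ is \'etale, and $N'_s$ is precisely the locus where $\gamma_{X_s}$ is \'etale. Consider the open subscheme
\[
 M \;=\; \{ (y_0,\dots,y_d) \mid y_i\neq y_j \textnormal{ for } i\neq j \} \;\subset\; N'\times_P \cdots \times_P N'.
\]
It is \'etale over $P$, hence smooth over $S$, so its image in $S$ is open. We claim that this image is the complement of $S_d$.

If $\deg(\gamma_{X_s})>d$, then a general fiber of $\gamma_{X_s}$ contains $d+1$ points of $N'_s$, so $M_s$ is nonempty. Conversely, if $M_s$ is nonempty, then the \'etale morphism $M_s\to P_s$ has dense open image because $P_s$ is irreducible. So a general fiber of $\gamma_{X_s}$ has at least $d+1$ points, which means $\deg(\gamma_{X_s})>d$.
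\end{proof}

\begin{rem}
The same proof works for any separated morphism from a smooth $S$-scheme to a projective bundle of the same relative dimension. This conflicts with example~4.2 in the arXiv version of~\cite{CK}, where the degree of a family of rational self-maps of $\bbP^3$ is said to jump up. However, that example requires four cubics through $20$ general points, and there are none since cubic forms on $\bbP^3$ form a space of dimension $20$. The example plays no role in the proofs of loc.~cit.
\end{rem}

\section{Limits of zeros} \label{sec:limits}

In this and the next section $S$ is a smooth irreducible curve with a point $0$, and we may shrink it around that point. So we fix an \'etale map $t: S\to \bbA^1$ vanishing only at $0$ and a trivialization $\scrV=V\otimes \scrO_S$. Each $\omega\in V$ then defines a form on every fiber $A_s$, and all tangent spaces to these fibers are identified with $V^\vee$.

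\medskip

Let $X\subset A$ be closed and flat over $S$, with $X_s$ reduced for $s\neq 0$. Let $d$ be the degree of $\gamma: N\to S\times \bbP V$. The fibers of $\gamma$ over a dense open subset have $d$ points. Hence $\deg(\gamma_{X_s})=d$ for almost all $s$, and a general $\omega\in V$ has exactly $d$ zeros on $X_s$ for almost all $s$. We call a point of $A_0$ a {\em limit point} for $\omega$ if it lies in the closure of the set of zeros of $\omega$ on the fibers $X_s$ with $s\neq 0$.

\begin{lem} \label{lem:count}
For general $\omega\in V$ there are at most $d$ limit points.
\end{lem}

\begin{proof}
The above closure has no irreducible component inside $A_0$. So all limit points lie on the union $C$ of those components that dominate $S$. This is a curve of degree $d$ over $S$, or empty if $d=0$. As $S$ is smooth, $C_0$ has at most $d$ points.
\end{proof}

Limit points will be produced by the next lemma. Note that it allows the special fiber to be nonreduced.

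\begin{lem} \label{lem:persistence}
Let $\Gamma\subset A$ be a reduced locally closed subscheme whose irreducible components dominate $S$, and let $Z$ be an irreducible component of $\Gamma_0$, of dimension~$m$. There is a dense open $Z^\circ\subset \Sm(Z)$ such that for every $\omega\in V$ and every isolated zero $z\in Z^\circ$ of $\omega$ on $Z$, the pair $(z,T_zZ)$ is in the closure of
\[
 \{ (x, T_x\Gamma_s) \in A\times \Gr(m,V^\vee) \mid \textnormal{$s\neq 0$ and $x\in \Sm(\Gamma_s)$ is a zero of $\omega$} \}.
\]
\end{lem}

\begin{proof}
Let $\nu: Y\to \Gamma$ be the normalization and $E\subset Y$ a prime divisor mapping onto $Z$. A normal variety is smooth in codimension one. So by generic smoothness, after replacing $Y$ by a neighborhood of the generic point of $E$ we may assume:
\begin{itemize}
\item $Y$ is smooth of dimension $m+1$, the divisor $E$ is smooth with equation $h=0$, and $t=uh^e$ for a unit $u$ and some $e\geq 1$;
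\item $\nu$ restricts to an \'etale morphism $E\to \Sm(Z)$ and to an open embedding $Y\setminus E\to \Sm(\Gamma/S)$.
\end{itemize}
Put $Z^\circ=\nu(E)$. On $Y$ the one-form
\[
 h\cdot \frac{dt}{t} \;=\; e\, dh + h\cdot \frac{du}{u}
\]
is regular and nowhere zero, as one sees from the left hand side outside of $E$ and from the right hand side along $E$. Its kernel is a subbundle $T$ of rank $m$ in the tangent bundle. The same two expressions show that $d\nu$ maps $T_y$ isomorphically onto $T_{\nu(y)}\Gamma_s$ for $y\in Y_s$ with $s\neq 0$, and onto $T_{\nu(y)}Z$ for $y\in E$. In particular we have a morphism
\[
 \varphi: \quad Y \;\longrightarrow\; A\times \Gr(m,V^\vee), \quad y \;\mapsto\; (\nu(y), d\nu(T_y)).
\]
Now $\omega$ defines a section of $T^\vee$, whose zero locus is locally given by $m$ equations. Pick $y\in E$ over $z$. By Krull's theorem the zero locus contains an irreducible curve through $y$. This curve is not contained in $E$, because $z$ is an isolated zero on $Z$ and $E\to Z$ is \'etale. The map $\varphi$ sends its points outside of $E$ to the set in the lemma, and $\varphi(y)=(z,T_zZ)$.
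\end{proof}

\begin{cor} \label{cor:persistence}
For general $\omega\in V$, every zero of $\omega$ on $(X_0)_\red$ is a limit point.
\end{cor}

\begin{proof}
Apply lemma~\ref{lem:persistence} to $\Gamma=X_\red$ and to each irreducible component $Z\subset X_0$. A general form has only finitely many zeros on $Z$, and they all lie in $Z^\circ$.
\end{proof}

\section{Polar varieties and jump loci} \label{sec:jump}

We keep the notation of the previous section and take $X=D$ to be a divisor with reduced fibers. Put $\Sing(D/S)=D\setminus \Sm(D/S)$.

\begin{prop} \label{prop:jump}
If an irreducible component $Z$ of $\Sing(D/S)$ is contained in $D_0$, then $d\geq \deg(\gamma_{D_0})+\deg(\gamma_Z)$.
\end{prop}

\begin{proof}
Let $m=\dim Z$. A general pair consisting of a subspace $U\subset V$ of dimension $m+1$ and a form $\omega\in U$ has the following properties:\smallskip
\begin{enumerate}
\item[(a)] Lemma~\ref{lem:count} and corollary~\ref{cor:persistence} apply to $\omega$. It has $\deg(\gamma_Z)$ zeros on $Z$, and it has $\deg(\gamma_{D_0})$ zeros on $D_0$, none of which is in $Z$.\smallskip
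\item[(b)] For each zero $z$ of $\omega$ on $Z$, the restriction map $U\to T_z^\vee Z$ is surjective.\smallskip
\item[(c)] The preimage $\gamma_{D_0}^{-1}(\bbP U)\subset \Sm(D_0)$ has dimension at most $m$.\smallskip
\end{enumerate}
Indeed (a) holds for general $\omega\in V$, as $Z$ is nowhere dense in $D_0$. For (b) choose $\omega$ first and then $U\ni \omega$, which has to meet only finitely many nonempty open conditions. For (c) note that $\bbP U$ is an intersection of $g-1-m$ general hyperplanes. These properties are constructible, so we may fix $U$ such that they hold for general $\omega\in U$.

\medskip

{\em Step 1: $Z$ is a component of a limit of polar varieties.} Let $A'\subset A$ be the complement of the other irreducible components of $\Sing(D/S)$. If $F$ denotes a local equation for $D$ and $d_xF\in V$ its differential along the fibers, the relative polar locus
\[
 \Pi \;=\; \{ x\in D\cap A' \mid d_xF\in U \}
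\]
is locally cut out in $A'$ by $1+(g-m-1)$ equations. Since $\dim A=g+1$, all its irreducible components have dimension at least $m+1$. On the other hand
\[
 Z\cap A' \;\subset\; \Pi_0 \;\subset\; Z\cup \gamma_{D_0}^{-1}(\bbP U),
\]
so $\dim \Pi_0=m$ by (c). Let $\Gamma$ be an irreducible component of $\Pi$ containing $Z\cap A'$. It follows that $\Gamma$ dominates $S$ and that $Z\cap A'$ is an irreducible component of $\Gamma_0$. Let $Z^\circ\subset Z\cap A'$ be the open subset given by lemma~\ref{lem:persistence}.

\medskip

{\em Step 2: A general $\omega\in U$ has all its zeros on $Z$ inside $Z^\circ$.} A point $z\in \Sm(Z)$ for which $U\to T_z^\vee Z$ is surjective is a zero of only one $[\omega]\in \bbP U$. So the claim follows from (b), since $Z\setminus Z^\circ$ has smaller dimension than $\bbP U$. We fix such a general $\omega$.

\medskip

{\em Step 3: Each zero $z$ of $\omega$ on $Z$ is a limit point.} By lemma~\ref{lem:persistence} the pair $(z,T_zZ)$ is in the closure of the set of pairs $(x,T_x\Gamma_s)$ where $x$ is a zero of $\omega$ on $\Gamma_s$ and $s\neq 0$. Surjectivity is an open condition, so by (b) this remains true if we keep only those pairs for which $U\to T_x^\vee \Gamma_s$ is surjective. For them
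\[
 \ker(U\to T_x^\vee \Gamma_s) \;=\; k\cdot \omega.
\]
But $d_xF$ also lies in this kernel, as $\Gamma\subset \Pi\subset D$. It is nonzero because $x\in A'$ and $s\neq 0$. Hence $d_xF$ is proportional to $\omega$, in other words $x$ is a zero of $\omega$ on $D_s$. So $z$ is a limit point.

\medskip

Together with the zeros on $D_0$ we have found $\deg(\gamma_{D_0})+\deg(\gamma_Z)$ distinct limit points, and lemma~\ref{lem:count} concludes the proof.
\end{proof}

Recall that an irreducible subvariety of an abelian variety is of general type iff no nonzero abelian subvariety stabilizes it~\cite[th.~3]{Abramovich}. The following is~\cite[th.~1]{Weissauer}; the idea of looking at curves in the fibers of the Gauss map goes back to Ran~\cite{Ran}.

\begin{lem} \label{lem:positive}
Let $Z\subsetneq A_0$ be an irreducible closed subvariety with $\deg(\gamma_Z)=0$. Then $Z+B=Z$ for some abelian subvariety $B\neq 0$.
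\end{lem}

\begin{proof}
After a field extension we may assume $k$ is uncountable. Since $\gamma_Z$ is not dominant, its nonempty fibers have positive dimension. So for any $(z,[\omega])\in N(Z)$ the form $\omega$ restricts to zero on some irreducible curve $C\subset Z$. Its pullback under
\[
 C^{2r}\;\longrightarrow\; A_0, \quad (x_1,y_1,\dots,x_r,y_r)\;\mapsto\; \textstyle\sum_i (x_i-y_i)
\]
then vanishes. For large $r$ this morphism dominates an abelian subvariety $B\neq 0$, and by generic smoothness $\omega|_B=0$. Thus $N(Z)$ is covered by the closed subsets $\{\omega|_B=0\}$. There are only countably many $B$ and $N(Z)$ is irreducible, so a single $B$ works for all points. This means $\Lie B\subset T_zZ$ for all $z\in \Sm(Z)$. Hence the sum morphism $\Sm(Z)\times B\to A_0$ has rank $\dim Z$ everywhere, and so $Z+B=Z$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:jump}]
Pull back the family to the normalization of $S'$, and remove all points above $0$ except one. Over this new base the assumption says that $Z$ is an irreducible component of the relative singular locus. Now apply proposition~\ref{prop:jump} and lemma~\ref{lem:positive}.
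\end{proof}

\begin{rem}
Theorem~\ref{thm:jump} also holds for families $X$ of any codimension $r$ that are given by $r$ equations $F_1,\dots,F_r$ near a general point of $Z$. Let $\Pi\subset X$ be the locus where some nontrivial linear combination of the $d_xF_i$ lies in $U$. This is where a matrix of size $r\times(g-m-1)$ has rank less than $r$, so its components have codimension at most $g-m-r$ in $X$ and hence dimension at least $m+1$. The rest of the proof is unchanged, with that linear combination in place of $d_xF$. For related dimension estimates on conormal spaces see~\cite{KT}.
\end{rem}

\section{Application to the Schottky problem} \label{sec:schottky}

We now deduce corollary~\ref{cor:schottky} along the lines of~\cite[sect.~6]{CK}. Some finite cover of $\scrA_g$ carries a universal theta divisor, and theta divisors are reduced. So the loci $\scrG_d$ are closed by theorem~\ref{thm:semicontinuous}. We compare them with the Andreotti-Mayer loci $\scrN_c\subset \scrA_g$, the closed subsets defined by $\dim \Sing(\Theta)\geq c$.

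\begin{cor} \label{cor:AM}
Let $\scrN$ be an irreducible component of $\scrN_c$, and let $d$ be the degree of the Gauss map at its general point. Suppose there is a point $0\in \scrN$ such that $\deg(\gamma_{\Theta_0})=d$ and $\Sing(\Theta_0)$ has an irreducible component $Z$ of general type with $\dim Z\geq c$. Then $\scrN$ is an irreducible component of $\scrG_d$.
\end{cor}

\begin{proof}
Since $\scrG_d$ is closed, it contains $\scrN$. An irreducible closed subset of $\scrG_d$ that strictly contains $\scrN$ cannot lie in $\scrN_c$. So if the claim fails, we find an irreducible locally closed curve in $\scrG_d$ that meets $\scrN_c$ precisely in the point $0$. Lift it to the finite cover, keeping one point above $0$. Along this curve $\dim \Sing(\Theta_s)<c$ for $s\neq 0$, so the closure of the union of these singular loci meets the fiber over $0$ in dimension less than $c$ and does not contain $Z$. Theorem~\ref{thm:jump} then gives $\deg(\gamma_{\Theta_s})>d$ for general $s$, a contradiction.
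\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:schottky}]
By the Lefschetz principle we may take $k=\bbC$. The degree of the Gauss map is $\binom{2g-2}{g-1}$ for nonhyperelliptic Jacobians and $2^{g-1}$ for hyperelliptic ones~\cite{Andreotti},~\cite[p.~247]{ACGH}. This settles the cases where the locus in question is dense in $\scrA_g$, that is, $g\leq 3$ resp.~$g=2$. In the other cases its closure is an irreducible component of $\scrN_{g-4}$ resp.~$\scrN_{g-3}$ by~\cite{AM}. A very general point of either locus is a simple abelian variety~\cite{Pirola}. All proper subvarieties of a simple abelian variety are of general type, so corollary~\ref{cor:AM} applies.
\end{proof}

\section{Nonreduced fibers} \label{sec:nonreduced}

This section is not needed for the above. For a nonreduced closed subscheme $X$ of an abelian variety we put $\gamma_X=\gamma_{X_\red}$, while $\Sing(X)$ still denotes the locus where the scheme $X$ is not smooth.

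\begin{prop}
With these conventions, theorems~\ref{thm:semicontinuous} and~\ref{thm:jump} hold without the assumption that the fibers are reduced.
\end{prop}

\begin{proof}
For theorem~\ref{thm:semicontinuous}, let $T$ be an irreducible component of the closure of $S_d$. Over a dense open subset of $T$ the scheme $(X\times_S T)_\red$ is flat with reduced fibers. Generic smoothness for its morphism $\gamma: N\to P$ shows that $\deg(\gamma_{X_s})$ is constant on a dense open $T'\subset T$. This constant is at most $d$, since $T'$ meets $S_d$. Given any $0\in T\setminus T'$, pull back $X$ to the normalization of an irreducible curve in $T$ that passes through $0$ and meets $T'$. By flatness all components of the pullback dominate the curve. So the underlying reduced scheme is again flat, and almost all of its fibers are reduced. Lemma~\ref{lem:count} and corollary~\ref{cor:persistence} give $\deg(\gamma_{X_0})\leq d$. Hence $T\subset S_d$.

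\medskip

For theorem~\ref{thm:jump} we pass to a smooth curve as before and replace $D$ by $D_\red$. This changes nothing near a general point of $Z$, where the nearby fibers are smooth. If $Z$ is nowhere dense in $D_0$, the proof of proposition~\ref{prop:jump} applies as it stands, with zeros on $D_0$ taken on $(D_0)_\red$. Otherwise $Z$ is a component of $D_0$ of multiplicity $\mu\geq 2$. Run the proof of lemma~\ref{lem:persistence} for $\Gamma=D$ and all prime divisors $E$ above $Z$. The exponents $e=e_E$ in that proof satisfy
\[
 \textstyle\sum_E \; e_E\cdot [k(E):k(Z)] \;=\; \mu
\]
by~\cite[ex.~1.2.3]{Fulton}. A zero $z$ on $Z$ of a general form has $[k(E):k(Z)]$ preimages on $E$. Each of them gives a branch at $z$ of the curve $C$ from lemma~\ref{lem:count}, and $t$ vanishes to order at least $e_E$ on that branch. These branches are distinct because $\nu$ is an isomorphism over $\Sm(D/S)$. So $z$ contributes at least $\mu$ to the degree $d$ of $C\to S$, and we get $d\geq \deg(\gamma_{D_0})+(\mu-1)\deg(\gamma_Z)$.
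\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramovich}
Abramovich, D., \emph{Subvarieties of semiabelian varieties}, Compos. Math. \textbf{90} (1994), 37--52.

\bibitem{Andreotti}
Andreotti, A., \emph{On a theorem of Torelli}, Amer. J. Math. \textbf{80} (1958), 801--828.

\bibitem{AM}
Andreotti, A. and Mayer, A. L., \emph{On period relations for abelian integrals on algebraic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (1967), 189--238.

\bibitem{ACGH}
Arbarello, E., Cornalba, M., Griffiths, P. A. and Harris, J., \emph{Geometry of algebraic curves I}, Springer Verlag, 1985.

\bibitem{CPU}
Cid-Ruiz, Y., Polini, C. and Ulrich, B., \emph{Multidegrees, families, and integral dependence}, \url{arXiv:2405.07000}.

\bibitem{CGS}
Codogni, G., Grushevsky, S. and Sernesi, E., \emph{The degree of the Gauss map of the theta divisor}, Algebra \& Number Theory \textbf{11} (2017), 983--1001.

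\bibitem{CK}
Codogni, G. and Kr\"amer, T., \emph{Semicontinuity of Gauss maps and the Schottky problem}, \url{arXiv:2010.00053}.

\bibitem{FK}
Franecki, J. and Kapranov, M., \emph{The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem{Fulton}
Fulton, W., \emph{Intersection theory (second ed.)}, Springer Verlag, 1998.

\bibitem{Hironaka}
Hironaka, H., \emph{Stratification and flatness}, Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, pp.~199--265.

\bibitem{KT}
Kleiman, S. and Thorup, A., \emph{Conormal geometry of maximal minors}, \url{arXiv:alg-geom/9708018}.

\bibitem{LT}
L\^e, D. T. and Teissier, B., \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

\bibitem{Pirola}
Pirola, G. P., \emph{Base number theorem for abelian varieties}, Math. Ann. \textbf{282} (1988), 361--368.

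\bibitem{Podelski}
Podelski, C., \emph{The Gauss map on theta divisors with transversal $\mathrm{A}_1$ singularities}, J. Singul. \textbf{27} (2024), 128--148.

\bibitem{Ran}
Ran, Z., \emph{On subvarieties of abelian varieties}, Invent. Math. \textbf{62} (1980), 459--480.

\bibitem{ST}
Siersma, D. and Tib\u{a}r, M., \emph{Polar degree of hypersurfaces with 1-dimensional singularities}, \url{arXiv:2105.05743}.

\bibitem{Weissauer}
Weissauer, R., \emph{On subvarieties of abelian varieties with degenerate Gauss mapping}, \url{arXiv:1110.0095}.

\end{thebibliography}

\end{document}
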